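\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathsf A}
\newcommand{\cC}{\mathsf C}
\newcommand{\cE}{\mathsf E}
\newcommand{\cH}{\mathsf H}
\newcommand{\cI}{\mathsf I}
\newcommand{\cJ}{\mathsf J}
\newcommand{\cO}{\mathsf O}
\newcommand{\cW}{\mathsf W}
\newcommand{\cX}{\mathsf X}
\newcommand{\cY}{\mathsf Y}
\newcommand{\cZ}{\mathsf Z}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\XExt}{\mathsf{XExt}}
\newcommand{\Ses}{\mathsf{Ses}}
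\newcommand{\Free}{\mathsf{Free}}

\begin{document}

\title{The higher cohomology $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy type of the category of crossed $n$-fold extensions with given coefficients, for every $n$ and in every Barr-exact category. Its nerve is equivalent to a simplicial abelian group, and to the loop space of the category of crossed $(n+1)$-fold extensions. Inverting its morphisms gives a symmetric $2$-group whose homotopy invariants, for $n\geq 2$, are the cohomology groups $H^{n+1}$ and $H^n$. This extends the third cohomology $2$-group of Cigoli, Mantovani and Metere to all higher degrees, and removes all protomodularity assumptions. We then show that these $2$-groups fit into long $2$-exact sequences, and that each of them splits as the product of its invariants. For a group $C$, the splitting can be made natural in the coefficients if and only if $C$ has cohomological dimension at most $n$.
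\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a group and $(B,\xi)$ a $C$-module. Holt \cite{Holt} and Huebschmann \cite{Hueb} identified the group $H^{n+1}(C,B,\xi)$ with the set of connected components of the category $\XExt^n(C,B,\xi)$ of \emph{crossed $n$-fold extensions}
\begin{equation}\label{eq:crossed}
0\to B\to E_n\to\cdots\to E_2\xrightarrow{\ \partial\ }E_1\to C\to 0\,.
\end{equation}
For $n=1$ this category is the groupoid of abelian extensions, which the Baer sum makes into a symmetric $2$-group $\cH^2(C,B,\xi)$. For $n\geq 2$ it is not a groupoid.

The case $n=2$ was studied by Cigoli, Mantovani and Metere in \cite{CMM}, building on \cite{CM16}. By inverting all morphisms of $\XExt^2(C,B,\xi)$ they obtain a symmetric $2$-group $\cH^3(C,B,\xi)$, with $\pi_0\cong H^3(C,B,\xi)$ and $\pi_1\cong H^2(C,B,\xi)$. The second isomorphism comes from their Theorem 4.7, which identifies $\cH^2(C,B,\xi)$ with the $2$-group of auto-equivalences of the unit crossed extension. Their proofs hold in strongly protomodular semi-abelian categories. They rest on the calculus of butterflies between crossed modules, and so are tied to $n=2$.

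In this paper we treat all values of $n$, and we determine the whole homotopy type of the category of extensions, of which the $2$-group is the fundamental groupoid. We work with an abelian group $A$ in an arbitrary Barr-exact category $\cE$. This includes $\cE=\cC/C$ for any semi-abelian category $\cC$, and $\cE=\Gp/C$ is the situation above. No projective or injective objects are required. The categories $\XExt^n(A)$ are described in \Cref{sec:XExt}, and $H^{n+1}(A)$ is defined as the group of connected components of $\XExt^n(A)$. Our main result, Theorem \ref{thm:main}, gives natural equivalences of nerves
\[
|\XExt^n(A)|\simeq\Omega\,|\XExt^{n+1}(A)|\qquad(n\geq 1)
\]
and a decomposition into Eilenberg--Mac Lane spaces
\[
|\XExt^n(A)|\simeq K(Z^1(A),n)\times\prod_{k=0}^{n-1}K(H^{n+1-k}(A),k)\,,
\]
where $Z^1(A)=\cE(1,A)$ is the group of $1$-cocycles. It also shows that short exact sequences of coefficients give homotopy fibre sequences.

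In \Cref{sec:2groups} we draw the consequences for the symmetric $2$-group $\cH^{n+1}(A)$ obtained by inverting the morphisms of $\XExt^n(A)$, for $n\geq2$. Its invariants are $H^{n+1}(A)$ and $H^n(A)$, and $\cH^n(A)$ is monoidally equivalent to the $2$-group of loops at the unit of $\XExt^n(A)$ (Theorem \ref{thm:2group}). The same theorem identifies $\cH^{n+1}(A)$ up to symmetric monoidal equivalence: it is the split $2$-group on these invariants. Nevertheless, as a function of $A$ it carries more information than the two groups do (Theorem \ref{thm:nonsplit}). For instance, the $2$-group $\cH^3(C,B,\xi)$ of \cite{CMM} splits naturally in $(B,\xi)$ exactly when $C$ has cohomological dimension at most $2$.

Our loop space theorem is a non-additive version of a theorem of Retakh \cite{Retakh} on Yoneda extensions in abelian categories. That theorem was developed further by Neeman and Retakh \cite{NR}, and extended to (additive) exact $\infty$-categories by B{\o}rve and Trygsland \cite{BT}. The idea of delooping a category of extensions by lengthening the extensions is Retakh's. For groups, the homotopy groups we find are those that his theorem for $C$-modules would lead one to expect. In general, however, our cohomology groups are not $\mathrm{Ext}$ groups in the category of coefficients (Remark \ref{rem:notExt}). Over a Grothendieck topos, a related description of cohomology by categories of cocycles is due to Jardine \cite{Jardine}. At the level of connected components, higher cohomology without projectives and its long exact sequence were studied by Bourn and Rodelo \cite{BR,Rodelo}, and a fibrational treatment of crossed $n$-fold extensions is in \cite{CMMV}.

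\bigskip

Categories are written in sans-serif type, and a universe is chosen in which those under discussion are small. The nerve of $\cX$ is $|\cX|$. Its fundamental groupoid $\Pi_1\cX$ is the category of fractions of $\cX$ with respect to all morphisms. The fibre over $A$ of an opfibration $\cX\to\cA$ is $\cX_A$, and $\alpha_*$ denotes change of base along $\alpha$. For abelian groups $U$ and $V$, the \emph{split} symmetric $2$-group $U\times V[1]$ has $U$ as its group of objects, $V$ as the automorphism group of each object, no other arrows, and identities as constraints. Results of \cite{CMM} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

This section collects the homotopy theory we need and applies it to opfibrations. The terms \emph{weak equivalence}, \emph{contractible} and \emph{homotopy cartesian} are applied to categories through their nerves. A square which commutes up to a given natural isomorphism carries the corresponding homotopy. We use four standard facts.

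\begin{itemize}
\item[(H1)] A natural transformation induces a homotopy \cite[\S1]{Quillen}. Hence adjoint functors are weak equivalences. Also, a non-empty category with binary products is contractible, by the projections $x\leftarrow x\times x_0\to x_0$.

\item[(H2)] Let $\cW\to\cY$ be a fibration whose change-of-base functors are weak equivalences. Then its pullback along any functor is a homotopy cartesian square. Indeed, by the corollary to Theorem B in \cite[\S1]{Quillen}, the fibres of this fibration and of its pullback are their homotopy fibres.

\item[(H3)] Let $\cW\to\cY$ be a functor between opfibrations over $\cI$ which preserves cocartesian morphisms. Suppose that the left-hand square below is homotopy cartesian for every $i\to j$ in $\cI$. Then so is the right-hand square, for every functor $\cJ\to\cI$.
\[
\xymatrix{\cW_i\ar[r]\ar[d]&\cW_j\ar[d]\\ \cY_i\ar[r]&\cY_j}
\qquad\qquad
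\xymatrix{\cJ\times_{\cI}\cW\ar[r]\ar[d]&\cW\ar[d]\\ \cJ\times_{\cI}\cY\ar[r]&\cY}
\]
Indeed, the total category of an opfibration is the homotopy colimit of its fibres \cite{Thomason}, so the case where $\cJ$ is a point is Puppe's theorem (\cite{Puppe}; see also \cite[Theorem 6.1.3.9]{HTT}). The general case follows by applying this over $\cI$ and over $\cJ$, and comparing homotopy fibres.

\item[(H4)] If $\cI$ has finite coproducts, the forgetful functor from simplicial abelian groups to simplicial sets preserves homotopy colimits indexed by $\cI$. Indeed, $\cI$ is sifted as an $\infty$-category, since its diagonal is a right adjoint, and \cite[Proposition 5.5.8.10 and Corollary 5.5.9.3]{HTT} apply.
\end{itemize}

From now on $\cA$ is an abelian category. We call an opfibration $P\colon\cX\to\cA$ \emph{product preserving} if $\cX$ has finite products and $P$ preserves them. Since $P$ lifts isomorphisms, the products can be chosen so that they are preserved strictly.

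\begin{Proposition}[{\cite[Proposition 4.6]{CMM}}]\label{prop:CMM}
Let $P\colon\cX\to\cA$ be a product preserving opfibration, and $\overline\cX$ the category of fractions of $\cX$ with respect to the vertical morphisms. Then $\overline\cX\to\cA$ is a product preserving opfibration, and its fibres are symmetric $2$-groups.
\end{Proposition}

The tensor product in $\overline\cX_A$ is $x\otimes y=[1,1]_*(x\times y)$. The unit $I_A$ is the image of the terminal object under change of base along $0\to A$, and the constraints come from those of the cartesian product.

We first make this structure strict. Let $\cX/A$ be the comma category of pairs $(x,\alpha\colon Px\to A)$. The set of $k$-simplices of its nerve is the disjoint union of the sets $\cA(Px_k,A)$ over all chains $x_0\to\dots\to x_k$. Replacing the disjoint union by a direct sum, we obtain a simplicial abelian group $K_\cX(A)$, with
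\[
K_\cX(A)_k=\bigoplus_{x_0\to\dots\to x_k}\cA(Px_k,A)\,.
\]
It is an additive functor of $A$. There are evident maps
\begin{equation}\label{eq:model}
|\cX_A|\longrightarrow|\cX/A|\longrightarrow K_\cX(A)\,,
\end{equation}
natural in $\cX$ with respect to all functors over $\cA$.

\begin{Proposition}\label{prop:model}
Let $P\colon\cX\to\cA$ be a product preserving opfibration.
\begin{itemize}
\item[i.] The maps \eqref{eq:model} are weak equivalences.
\item[ii.] The groupoid $\overline\cX_A$ is $\Pi_1\cX_A$. As a symmetric $2$-group it is equivalent, pseudonaturally in $A$, to $\Pi_1K_\cX(A)$ with addition as tensor product.
\item[iii.] As a symmetric $2$-group, $\overline\cX_A$ is equivalent to $\pi_0(\overline\cX_A)\times\pi_1(\overline\cX_A)[1]$.
\end{itemize}
\end{Proposition}

\begin{proof}
i. The inclusion $\cX_A\to\cX/A$ has the left adjoint $(x,\alpha)\mapsto\alpha_*x$. The simplicial sets $|\cX/A|$ and $K_\cX(A)$ are the Bousfield--Kan homotopy colimits of the functor $\cA(P-,A)$ on $\cX^{\mathrm{op}}$, formed in simplicial sets and in simplicial abelian groups respectively. The map between them is the canonical comparison. Since $\cX^{\mathrm{op}}$ has finite coproducts, (H4) applies.

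ii. A functor out of $\cX$ amounts to a family of functors on the fibres, with compatible natural transformations. It inverts the vertical morphisms exactly when each member of the family factors through $\Pi_1\cX_A$. Thus $\overline\cX$ is the Grothendieck construction of $A\mapsto\Pi_1\cX_A$.

The left adjoints in i are pseudonatural in $A$, and the second map of \eqref{eq:model} is natural in $A$. So $\overline\cX$ is equivalent, as an opfibration over $\cA$, to the Grothendieck construction of $A\mapsto\Pi_1K_\cX(A)$. Such an equivalence preserves products and cocartesian morphisms, so it is symmetric monoidal on the fibres. Since $K_\cX$ is additive, the product of $(A,k)$ and $(A',k')$ in the latter opfibration is $(A\oplus A',(k,k'))$. Hence the induced tensor product is addition, with identities as constraints.

iii. We use Deligne's description of such $2$-groups by complexes \cite[\S1.4]{Deligne}. Put $K=K_\cX(A)$. Then $\Pi_1K$ is the symmetric $2$-group associated with the complex $K_1/\partial K_2\to K_0$, and quasi-isomorphisms of two-term complexes induce symmetric monoidal equivalences. Choose a free resolution $0\to F_1\to F_0\to\pi_0K\to0$ and lift it to a map into this complex. Then the complex $\pi_1K\oplus F_1\to F_0$ maps quasi-isomorphically both to $K_1/\partial K_2\to K_0$ and to $0\colon\pi_1K\to\pi_0K$.
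\end{proof}

A short exact sequence
\begin{equation}\label{eq:ses}
0\to A'\xrightarrow{\ i\ }A\xrightarrow{\ p\ }A''\to0
\end{equation}
in $\cA$ gives a square, commutative up to a canonical isomorphism:
\begin{equation}\label{diag:lex}
\begin{aligned}
\xymatrix{\cX_{A'}\ar[r]^{i_*}\ar[d]_{0_*}&\cX_A\ar[d]^{p_*}\\ \cX_0\ar[r]_{0_*}&\cX_{A''}}
\end{aligned}
\end{equation}
Here $\cX_0$ has finite products, so it is contractible.

\begin{Definition}
A product preserving opfibration $\cX\to\cA$ is \emph{homotopy left exact} if \eqref{diag:lex} is homotopy cartesian for every short exact sequence \eqref{eq:ses}.
\end{Definition}

Space-valued functors with this kind of exactness are familiar from the theory of stable envelopes, see \cite{NW}. By Proposition \ref{prop:model} and the pseudonaturality noted in its proof, the condition says that
\[
K_\cX(A')\to K_\cX(A)\to K_\cX(A'')\,,
\]
whose composite is zero, is a homotopy fibre sequence.

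\begin{Lemma}\label{lemma:pullback}
Let $\cX\to\cA$ be homotopy left exact. Then $A\mapsto\cX_A$ sends every pullback square $A_0=A_1\times_{A_3}A_2$ in which $A_1\to A_3$ is an epimorphism to a homotopy cartesian square.
\end{Lemma}

\begin{proof}
The difference map gives a short exact sequence $0\to A_0\to A_1\oplus A_2\to A_3\to0$. So $K_\cX(A_0)$ maps by a weak equivalence to the homotopy fibre of the difference map $K_\cX(A_1)\oplus K_\cX(A_2)\to K_\cX(A_3)$. Translation of paths identifies this homotopy fibre with the homotopy pullback of $K_\cX(A_1)$ and $K_\cX(A_2)$ over $K_\cX(A_3)$.
\end{proof}

\begin{Definition}
A \emph{delooping square} is a commutative square
\begin{equation}\label{diag:deloop}
\begin{aligned}
\xymatrix{\cX\ar[r]\ar[d]&\cW\ar[d]^{\pi}\\ \cO\ar[r]&\cY}
\end{aligned}
\end{equation}
of functors over $\cA$ between product preserving opfibrations such that, for every $A$, the square of fibres over $A$ is homotopy cartesian, and $\cO_A$ and $\cW_A$ are contractible.
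\end{Definition}

We write $K\simeq K'$ when two functors from $\cA$ to simplicial abelian groups are joined by a zigzag of natural weak equivalences.

\begin{Lemma}\label{lemma:deloop}
Given a delooping square \eqref{diag:deloop}, one has $K_\cX\simeq\Omega K_\cY$. If $\cY$ is homotopy left exact, so is $\cX$.
\end{Lemma}

\begin{proof}
Consider the natural homomorphisms
\[
K_\cX\longrightarrow K_\cO\times_{K_\cY}K_\cY^{\Delta^1}\times_{K_\cY}K_\cW\longleftarrow\Omega K_\cY\,.
\]
Simplicial groups are Kan complexes, so the middle term is the homotopy pullback. By Proposition \ref{prop:model}, the first map is a weak equivalence, and $K_\cO(A)$ and $K_\cW(A)$ are contractible. Hence the second map is a weak equivalence too. Finally, $\Omega$ preserves homotopy fibre sequences.
\end{proof}

We shall twice prove that $\cY$ is homotopy left exact in the following way. Fix a delooping square and a sequence \eqref{eq:ses}, and let $\cZ$ be the pullback of $\pi\colon\cW_{A''}\to\cY_{A''}$ along $p_*$. Suppose that this functor $\pi$ lifts isomorphisms, and that $0_*\colon\cY_0\to\cY_{A''}$ has a lifting $\sigma$ to $\cW_{A''}$. Transporting $\sigma\cdot0_*$ along the canonical isomorphism $0_*0_*\cong p_*i_*$ gives a lifting $L$ of $i_*$ to $\cZ$. The square \eqref{diag:lex} for $\cY$ is then the composite
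\begin{equation}\label{diag:criterion}
\begin{aligned}
\xymatrix{\cY_{A'}\ar[r]^{L}\ar[d]_{0_*}\ar@{}[dr]|{\cong}&\cZ\ar[r]\ar[d]&\cY_A\ar[d]^{p_*}\\
\cY_0\ar[r]_{\sigma}&\cW_{A''}\ar[r]_{\pi}&\cY_{A''}}
\end{aligned}
\end{equation}
The functor $\sigma$ is a weak equivalence, since its domain and codomain are contractible. So \emph{the composite is homotopy cartesian as soon as the right-hand square is, and $L$ is a weak equivalence}.

\section{Crossed $n$-fold extensions}\label{sec:XExt}

Let $\cE$ be a Barr-exact category. The category $\cA=\Ab(\cE)$ is abelian, and its epimorphisms are the homomorphisms which are regular epimorphisms in $\cE$. Moreover, $\cE$ admits a jointly conservative family of functors to $\Set$ preserving finite limits and regular epimorphisms \cite{Barr}. All our constructions in $\cE$ use only finite limits, images and quotients of equivalence relations. We may therefore describe them, and check their properties, with elements. An object $T$ has \emph{global support} if $T\to1$ is a regular epimorphism.

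Let $\Free$ be the category of pairs $(A,T)$, where $A$ is in $\cA$ and $T$ is an object with global support on which $A$ acts freely. A morphism is a homomorphism $\alpha\colon A\to A'$ together with an $\alpha$-equivariant map. The projection $\Free\to\cA$ is a product preserving opfibration: products are formed termwise, and $\alpha_*T$ is the contracted product $(A'\times T)/A$. These constructions preserve torsors, i.e.\ those $T$ on which the action is also transitive. We denote by $\XExt^1$ the full subcategory of torsors.

An internal groupoid $G$ is \emph{aspherical} if $G_0$ has global support and $G_1\to G_0\times G_0$ is a regular epimorphism. The next definition is a form of Bourn's notion of direction \cite{Bourn02}.

\begin{Definition}
An object of $\XExt^2$ consists of an abelian group $A$, an aspherical groupoid $G$, and an isomorphism $\iota$ of groups over $G_0$ from $A\times G_0$ to the object of automorphisms of $G$, such that
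\[
g\cdot\iota_x(a)=\iota_y(a)\cdot g\qquad\text{for all }g\colon x\to y\text{ and }a\in A\,.
\]
We write $a+g$ for this arrow, and call $A$ the \emph{direction} of $G$. A morphism is a homomorphism $\alpha\colon A\to A'$ together with an internal functor $f\colon G\to G'$ such that $f(a+g)=\alpha(a)+f(g)$.
\end{Definition}

The projection $\XExt^2\to\cA$ is again a product preserving opfibration, with termwise products. The groupoid $\alpha_*G$ has the same objects as $G$. Its arrows are the classes $[a',g]$ in $A'\times G_1$ under the relation $(a'+\alpha(a),g)\sim(a',a+g)$, composed componentwise. The functor $g\mapsto[0,g]$ is cocartesian, because a morphism $f$ over $\beta\cdot\alpha$ extends uniquely by $[a',g]\mapsto\beta(a')+f(g)$. The unit $I_A$ is $A$, seen as a groupoid with object of objects $1$.

Longer extensions are obtained by splicing. Let $\Ses$ be the category of short exact sequences
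\[
s\colon\quad 0\to A\xrightarrow{\ m\ }M\xrightarrow{\ q\ }Q\to0
\]
in $\cA$. The functor $s\mapsto A$ is an opfibration. Its change of base is given by pushout, and leaves $Q$ unchanged. We denote by $s_A$ the sequence with $m=1_A$ and $Q=0$.

\begin{Definition}
For a product preserving opfibration $P\colon\cX\to\cA$, let $S\cX$ be the pullback of $P$ along the functor $\Ses\to\cA$, $s\mapsto Q$. Its objects are the pairs $(s,x)$ with $x$ in $\cX_Q$. We regard it as a category over $\cA$ by $(s,x)\mapsto A$. For $n\geq2$ we put
\[
\XExt^{n+1}=S\,\XExt^n\,.
\]
\end{Definition}

The functor $S\cX\to\cA$ is the composite of the opfibrations $S\cX\to\Ses\to\cA$. It is product preserving, with termwise products, and $I_A=(s_A,1)$. On connected components, $S$ is Buchsbaum's construction of satellites \cite{Buchsbaum}.

For $n\geq1$ we write $\XExt^n(A)$ for the fibre of $\XExt^n$ over $A$, and $K^n$ for $K_{\XExt^n}$. We put
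\[
H^{n+1}(A)=\pi_0\,\XExt^n(A)\,,\qquad Z^1(A)=\cE(1,A)\,.
\]
The group operation on $H^{n+1}(A)$ is the Baer sum, induced by the tensor product of Proposition \ref{prop:CMM}. The indexing is that of group cohomology.

Let us compare this with the usual notions. Take $\cE=\cC/C$ with $\cC$ semi-abelian, so that $\cA$ is the category of Beck $C$-modules. Internal crossed modules in $\cC$ are equivalent to internal groupoids \cite{Janelidze}, and the cokernel of a crossed module is the coequalizer of the domain and codomain maps. By exactness, a groupoid with coequalizer $C$ is the same thing as an aspherical groupoid in $\cC/C$. Since $\cC/C$ is a Mal'tsev category, every aspherical groupoid has a direction, and every internal functor between such groupoids induces a unique homomorphism of directions (see \cite{Bourn02} and \cite[\S1.2]{Bourn10}). So $\XExt^2$ is equivalent to the category of crossed extensions of $C$.

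For $\cC=\Gp$, the module $(B,\xi)$ corresponds to $A=(B\rtimes_\xi C\to C)$. The $A$-torsors are the extensions of $C$ by $B$ which induce $\xi$, and $Z^1(A)=Z^1(C,B,\xi)$. For $n\geq2$, an object of $\XExt^n(A)$ is a crossed module $\partial\colon E_2\to E_1$ with cokernel $C$, spliced with an exact sequence of $C$-modules from $B$ to $\ker\partial$. This is a sequence \eqref{eq:crossed} with a choice of the intermediate images. Hence $\XExt^n(A)$ is equivalent to $\XExt^n(C,B,\xi)$, and $H^{n+1}(A)$ is the Eilenberg--Mac Lane group, by \cite{Holt,Hueb}.

\begin{Remark}\label{rem:notExt}
In general these cohomology functors need not vanish on injectives, so they are not $\mathrm{Ext}$ functors of $\cA$. Let $\cC$ be the category of non-unital commutative $\mathbb F_2$-algebras, and consider the square-zero extension $(t)/(t^3)\to C=(t)/(t^2)$, with ideals taken in $\mathbb F_2[t]$. Push it forward along an embedding of its kernel in an injective module $J$. Every lifting of $t$ has the form $t+e$ with $e\in J$, and $(t+e)^2=t^2\neq0$. So the new extension does not split, and $H^2(J)\neq0$.
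\end{Remark}

\section{The homotopy type of $\XExt^n(A)$}\label{sec:type}

We begin with the passage from torsors to groupoids, which is the non-additive step.

Let $G$ be in $\XExt^2(A)$. A \emph{$G$-object} is a map $t\colon T\to G_0$ with an action of $G$, so that $g\colon x\to y$ sends an element $z$ over $x$ to an element $gz$ over $y$. The group $A$ then acts on $T$ by $a+z=\iota_{tz}(a)z$, and this action commutes with that of $G$. We call $T$ a \emph{trivialization} of $G$ if $t$ is a regular epimorphism and $A$ acts simply transitively on its fibres. The notion is borrowed from the theory of bundle gerbes \cite{Murray}.

Let $\cW$ be the category of triples $(A,G,T)$, with $T$ a trivialization of $G$. A morphism is a morphism $(\alpha,f)$ of $\XExt^2$ together with a map $h\colon T\to T'$ over $f_0$ such that $h(gz)=f(g)h(z)$. Let $\pi\colon\cW\to\XExt^2$ be the functor which forgets $T$.

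\begin{Lemma}\label{lemma:gauge}
The functor $\cW\to\Free$, $(A,G,T)\mapsto(A,T)$, is fully faithful and surjective on objects. Hence $\cW\to\cA$ is a product preserving opfibration with contractible fibres.
\end{Lemma}

\begin{proof}
Given $(A,T)$ in $\Free$, form Ehresmann's gauge groupoid. It has $G_0=T/A$ and $G_1=(T\times T)/A$, for the diagonal action. The class $[z,z']$ is an arrow $[z]\to[z']$, which acts on $T$ by $a+z\mapsto a+z'$. Put $\iota_{[z]}(a)=[z,a+z]$. This defines an object of $\cW$ over $(A,T)$.

Now let $(A,G,T)$ be any object of $\cW$, and let $z,z'\in T$. The arrows $tz\to tz'$ form an $A$-torsor, and so does the fibre of $T$ over $tz'$. The map $g\mapsto gz$ between them is equivariant, hence bijective. So there is exactly one $g$ with $gz=z'$. This identifies $G$, together with its action, with the gauge groupoid of $T$. Consequently an $\alpha$-equivariant map $h\colon T\to T'$ underlies exactly one morphism of $\cW$, given by $f[z,z']=[hz,hz']$.

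Finally, $\Free_A$ contains $A$, and has binary products $T\times T'$ with the diagonal action. It is contractible by (H1).
\end{proof}

\begin{Lemma}\label{lemma:descent}
The functor $\pi\colon\cW_A\to\XExt^2(A)$ is a fibration whose change-of-base functors are equivalences.
\end{Lemma}

\begin{proof}
Let $f\colon G\to G'$ be a morphism of $\XExt^2(A)$. If $T'$ is a trivialization of $G'$, then $f^*T'=G_0\times_{G'_0}T'$ is a trivialization of $G$, and the projection to $T'$ is cartesian.

For a trivialization $T$ of $G$, let $f_!T$ be the object of pairs $(g',z)$, with $z\in T$ and $g'$ an arrow of $G'$ with domain $f(tz)$, modulo the equivalence relation $(g'\cdot f(g),z)\sim(g',gz)$. It is a $G'$-object by composition, and there are natural maps $T\to f^*f_!T$ and $f_!f^*T'\to T'$. We claim that these are invertible and that $f_!T$ is a trivialization. It suffices to check this in $\Set$. There $f$ is a functor between non-empty connected groupoids which is bijective on automorphism groups, so it is an equivalence, and $f_!$ is left Kan extension along it. Hence the two maps are invertible. Moreover, each fibre of $f_!T$ is $A$-equivariantly isomorphic to a fibre of $T$, so it is a torsor.
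\end{proof}

\begin{Proposition}\label{prop:base}
One has $K^1\simeq\Omega K^2$, and both $\XExt^1$ and $\XExt^2$ are homotopy left exact.
\end{Proposition}

\begin{proof}
A trivialization of $I_A$ is just an $A$-torsor. So there is a pullback square over $\cA$
\[
\xymatrix{\XExt^1\ar[r]\ar[d]&\cW\ar[d]^{\pi}\\ \cA\ar[r]_-{A\mapsto I_A}&\XExt^2}
\]
It is a delooping square, by Lemmas \ref{lemma:gauge} and \ref{lemma:descent} and (H2). In view of Lemma \ref{lemma:deloop}, it remains to prove that $\XExt^2$ is homotopy left exact.

Fix a sequence \eqref{eq:ses}. We construct diagram \eqref{diag:criterion}, whose right-hand square is homotopy cartesian by (H2). Since $p_*G$ is the quotient of $G$ by $A'$, an object of $\cZ$ is a pair $(G,T)$, where $G$ is in $\XExt^2(A)$ and $T$ is a $G$-object on which $A'$ acts trivially and which is an $A''$-torsor over $G_0$.

The objects of $\XExt^2(0)$ are the indiscrete groupoids on the objects $U$ with global support. Change of base to $A''$ gives the groupoid with object of arrows $A''\times U\times U$. We let $\sigma$ equip it with the trivialization $A''\times U$. The resulting functor $L\colon\XExt^2(A')\to\cZ$ is
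\[
LF=(i_*F,\ A''\times F_0)\,,\qquad [a,g](b,x)=(p(a)+b,\,y)\quad\text{for }g\colon x\to y\,.
\]

In the other direction, let $R(G,T)$ be the action groupoid of $T$. Its objects are the elements $z\in T$, and its arrows are the pairs $(g,z)\colon z\to gz$. Any two elements of $T$ are related by an arrow of $p_*G$, hence by an arrow of $G$, and the stabilizer of each element is $A'$. So $R(G,T)$ is aspherical with direction $A'$, and we have a functor $R\colon\cZ\to\XExt^2(A')$.

A natural morphism $F\to RLF$ is given by
\[
x\mapsto(0,x)\,,\qquad(g\colon x\to y)\mapsto([0,g],(0,x))\,.
\]
A natural morphism from $LR(G,T)=(i_*R(G,T),\,A''\times T)$ to $(G,T)$ is given on objects, on arrows and on trivializations by
\[
z\mapsto tz\,,\qquad[a,(g,z)]\mapsto a+g\,,\qquad(b,z)\mapsto b+z\,.
\]
It respects the actions, because $[a,(g,z)](b,z)=(p(a)+b,gz)$ is sent to $p(a)+b+gz=(a+g)(b+z)$. By (H1), $R$ is a homotopy inverse of $L$.
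\end{proof}

The inductive step follows the same pattern, and holds over any abelian category $\cA$.

\begin{Proposition}\label{prop:step}
Let $P\colon\cX\to\cA$ be a homotopy left exact opfibration. Then $K_\cX\simeq\Omega K_{S\cX}$, and $S\cX$ is homotopy left exact.
\end{Proposition}

\begin{proof}
Let $W\cX$ be the category of pairs $(s,v)$, where $s=(A\xrightarrow{m}M\xrightarrow{q}Q)$ is in $\Ses$ and $v\colon y\to x$ is a cocartesian morphism over $q$. A morphism is a morphism of sequences together with a commutative square in $\cX$ over its right-hand square. Define $\pi\colon W\cX\to S\cX$ by $\pi(s,v)=(s,x)$.

The projection $W\cX\to\Ses$ is an opfibration: one takes cocartesian liftings at $y$ and at $x$, and the induced morphism between their codomains is cocartesian by cancellation. So $W\cX$ is an opfibration over $\cA$ as well. The functor $\pi$ preserves cocartesian morphisms over $\Ses$, and it lifts isomorphisms.

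The assignment $(s,v)\mapsto(y,m)$ is fully faithful and surjective onto the category of pairs consisting of an object $y$ of $\cX$ and a monomorphism $m\colon A\to Py$. That category has termwise finite products, so $W\cX\to\cA$ is product preserving. Its fibre over $A$ contains $(I_A,1_A)$, and has binary products $(y\times y',\langle m,m'\rangle)$. Therefore $(W\cX)_A$ is contractible.

Now regard $\pi\colon(W\cX)_A\to(S\cX)_A$ as a functor between opfibrations over $\Ses_A$. On the fibres over $s$ it is, up to equivalence, $q_*\colon\cX_M\to\cX_Q$. A morphism $s\to s_1$ of $\Ses_A$ is the identity on kernels, so the square
\[
\xymatrix{M\ar[r]\ar[d]_{q}&M_1\ar[d]^{q_1}\\ Q\ar[r]&Q_1}
\]
is a pullback, and $q_1$ is an epimorphism. By Lemma \ref{lemma:pullback}, the hypothesis of (H3) holds. Hence:
\begin{itemize}
\item[$(*)$] for every $A$, restricting $\pi\colon(W\cX)_A\to(S\cX)_A$ along any functor $\cJ\to\Ses_A$ gives a homotopy cartesian square.
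\end{itemize}

Let $\cX'$ be the pullback of $\pi$ along the functor $\cA\times\cX_0\to S\cX$, $(A,x)\mapsto(s_A,x)$. Its objects are the cocartesian morphisms $y\to x$ with $Px=0$. The functor $\cX'\to\cX$ which retains $y$ lies over $\cA$, and is fully faithful and surjective on objects. By $(*)$, applied to the single object $s_A$, the square
\[
\xymatrix{\cX'\ar[r]\ar[d]&W\cX\ar[d]^{\pi}\\ \cA\times\cX_0\ar[r]&S\cX}
\]
is a delooping square. Lemma \ref{lemma:deloop} gives $K_\cX\simeq K_{\cX'}\simeq\Omega K_{S\cX}$.

\smallskip
For the second assertion, fix a sequence \eqref{eq:ses}. We construct diagram \eqref{diag:criterion} for $\cY=S\cX$. The functor $p_*\colon\Ses_A\to\Ses_{A''}$ sends $s$ to
\[
0\to A''\xrightarrow{\ \bar m\ }M/A'\xrightarrow{\ \bar q\ }Q\to0\,,
\]
and $p_*(s,x)=(p_*s,x)$. So the right-hand square of \eqref{diag:criterion} is homotopy cartesian by $(*)$, applied to this functor. The objects of $\cZ$ are the pairs $(s,v)$, with $s$ in $\Ses_A$ and $v\colon y\to x$ cocartesian over $\bar q$.

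For any $Q$ and any $x$ in $\cX_Q$, let $u_x\colon x\to x^+$ be cocartesian over the inclusion $Q\to A''\oplus Q$. Let $r_x\colon x^+\to x$ be the morphism over the projection such that $r_x\cdot u_x=1$. It is cocartesian by cancellation. Change of base along $0\to A''$ sends an object of $(S\cX)_0$ to a pair $(A''\to A''\oplus Q\to Q,\ x)$, and we let $\sigma$ equip this pair with $r_x$. For $s'=(A'\to N\to Q)$, the resulting functor is
\[
L(s',x)=(i_*s',\,r_x)\,,
\]
where we use the canonical identification $(A+_{A'}N)/A'\cong A''\oplus Q$. Define $R\colon\cZ\to(S\cX)_{A'}$ by
\[
R(s,\,v\colon y\to x)=(A'\to M\to M/A',\ y)\,.
\]

We have $RL(s',x)=(A'\to A+_{A'}N\to A''\oplus Q,\ x^+)$. The inclusion $N\to A+_{A'}N$ induces the inclusion $Q\to A''\oplus Q$ on cokernels. Together with $u_x$, it gives a natural morphism $(s',x)\to RL(s',x)$.

Next, $LR(s,v)=(A\to A+_{A'}M\to M/A',\ r_y\colon y^+\to y)$. The map $[m,1]\colon A+_{A'}M\to M$ defines a morphism to $s$ in $\Ses_A$. It induces $\bar q$ on cokernels, and $[\bar m,1]\colon A''\oplus M/A'\to M/A'$ modulo $A'$. Let $w\colon y^+\to y$ be the morphism over $[\bar m,1]$ such that $w\cdot u_y=1$, and consider the square
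\[
\xymatrix{y^+\ar[r]^{w}\ar[d]_{r_y}&y\ar[d]^{v}\\ y\ar[r]_{v}&x}
\]
Both composites lie over $[0,\bar q]$, since $\bar q\cdot\bar m=0$. Both give $v$ when precomposed with the cocartesian morphism $u_y$. So the square commutes, and defines a morphism $LR(s,v)\to(s,v)$ in $\cZ$. It is natural, by the uniqueness of factorizations through $u_y$. By (H1), $L$ is a weak equivalence.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Let $\cE$ be a Barr-exact category, $A$ an abelian group in $\cE$, and $n\geq1$.
\begin{itemize}
\item[i.] The nerve of $\XExt^n(A)$ is weakly equivalent to the simplicial abelian group $K^n(A)$, and $K^n\simeq\Omega K^{n+1}$. In particular $|\XExt^n(A)|\simeq\Omega|\XExt^{n+1}(A)|$, naturally in $A$.
\item[ii.] The nerve of $\XExt^n(A)$ is weakly equivalent to a product of Eilenberg--Mac Lane spaces, and at every base point
\[
\pi_k|\XExt^n(A)|\cong
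\begin{cases}
H^{n+1-k}(A)&\text{if }0\leq k<n,\\
Z^1(A)&\text{if }k=n,\\
0&\text{if }k>n.
\end{cases}
\]
\item[iii.] Every short exact sequence $0\to A'\to A\to A''\to0$ in $\Ab(\cE)$ induces a homotopy fibre sequence
\[
|\XExt^n(A')|\to|\XExt^n(A)|\to|\XExt^n(A'')|\,.
\]
\end{itemize}
\end{Theorem}

\begin{proof}
The first assertion of i is Proposition \ref{prop:model}. The rest of i, and iii, follow by induction from Propositions \ref{prop:base} and \ref{prop:step}.

For ii, recall that a simplicial abelian group is weakly equivalent to a product of Eilenberg--Mac Lane spaces, and that translation identifies its homotopy groups at different base points. For $k<n$, part i gives $\pi_kK^n(A)\cong\pi_0K^{n-k}(A)\cong H^{n+1-k}(A)$. For $k\geq n$ it gives $\pi_kK^n(A)\cong\pi_{k-n+1}K^1(A)$. Now $\XExt^1(A)$ is a groupoid, and the automorphisms of the trivial torsor $A$ are the translations by elements of $\cE(1,A)$. So $\pi_1K^1(A)\cong Z^1(A)$, and the higher homotopy groups of $K^1(A)$ vanish.
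\end{proof}

\section{The symmetric $2$-groups $\cH^{n+1}(A)$}\label{sec:2groups}

For $n\geq1$, Proposition \ref{prop:CMM} makes
\[
\cH^{n+1}(A)=\Pi_1\XExt^n(A)
\]
into a symmetric $2$-group, which we call the \emph{$(n+1)$-th cohomology $2$-group} with coefficients in $A$. For $\cE=\Gp/C$ we write $\cH^{n+1}(C,B,\xi)$. When $n=1,2$ these are the $2$-groups of \cite{CMM}.

\begin{Theorem}\label{thm:2group}
Let $A$ be an abelian group in a Barr-exact category, and $n\geq2$.
\begin{itemize}
\item[i.] There are natural isomorphisms
\[
\pi_0(\cH^{n+1}(A))\cong H^{n+1}(A)\,,\qquad\pi_1(\cH^{n+1}(A))\cong H^n(A)\,.
\]
\item[ii.] There is a symmetric monoidal equivalence
\begin{equation}\label{eq:split}
\cH^{n+1}(A)\simeq H^{n+1}(A)\times H^n(A)[1]\,.
\end{equation}
\item[iii.] The $2$-group $\cH^n(A)$ is monoidally equivalent to the $2$-group $\Pi_1\Omega|\XExt^n(A)|$ of loops at $I_A$, with concatenation as tensor product.
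\end{itemize}
\end{Theorem}

\begin{proof}
Parts i and ii follow from Theorem \ref{thm:main} and Proposition \ref{prop:model}. The same two results give symmetric monoidal equivalences
\[
\cH^n(A)\simeq\Pi_1K^{n-1}(A)\simeq\Pi_1\Omega K^n(A)\,,
\]
where the tensor product on the right is addition. Addition of loops is a monoidal functor with respect to concatenation, and has the constant loop as its unit. By the Eckmann--Hilton argument for monoidal categories \cite[\S5]{JS}, the identity functor is a monoidal equivalence between the two structures. Finally, the weak equivalence \eqref{eq:model} sends $I_A$ into the component of $0$, so it induces a monoidal equivalence between the $2$-groups of loops.
\end{proof}

Part iii is the analogue in every degree of \cite[Theorem 4.7]{CMM}. For groups and $n=2$, the two results together show that the $2$-group of loops at the unit is monoidally equivalent to the $2$-group $\mathsf{Eq}(I_\xi)$ of butterflies considered there.

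We turn to the dependence on the coefficients. The \emph{homotopy kernel} of a morphism $F$ of symmetric $2$-groups is the groupoid of pairs $(x,\,Fx\cong I)$. Consider two composable morphisms, with an isomorphism from their composite to the trivial morphism. They form a \emph{$2$-exact} sequence if the comparison functor to the homotopy kernel of the second is full and essentially surjective \cite{KV}. This comparison is then bijective on connected components.

\begin{Corollary}\label{cor:les}
Every short exact sequence $0\to A'\to A\to A''\to0$ of abelian groups in a Barr-exact category induces a sequence of symmetric $2$-groups
\[
\cH^2(A')\to\cH^2(A)\to\cH^2(A'')\to\cH^3(A')\to\cH^3(A)\to\cH^3(A'')\to\cH^4(A')\to\cdots
\]
in which any two consecutive morphisms form a $2$-exact sequence.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:main}, the Puppe sequence of $K^{n+1}(A)\to K^{n+1}(A'')$ is, up to weak equivalences of simplicial abelian groups and signs,
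\[
K^n(A')\to K^n(A)\to K^n(A'')\to K^{n+1}(A')\to K^{n+1}(A)\to K^{n+1}(A'')\,.
\]
So it suffices to see that $\Pi_1$ sends a homotopy fibre sequence to a $2$-exact sequence. A point of the homotopy fibre of a map $f$ is a point $x$ with a path from $f(x)$ to $0$. An object of the homotopy kernel of $\Pi_1f$ is a point with a homotopy class of such paths. So the comparison is essentially surjective. An arrow of the homotopy kernel is the class of a path $x\to x'$ for which the resulting triangle can be filled. A choice of filling gives a path in the homotopy fibre, so the comparison is full.
\end{proof}

This exactness is an obstruction to choosing the equivalences \eqref{eq:split} coherently. We regard the right-hand side of \eqref{eq:split} as a strict functor of $A$, through its two factors.

\begin{Theorem}\label{thm:nonsplit}
Suppose that $\cE$ is Barr-exact and $n\geq3$, or that $\cE=\Gp/C$ and $n\geq2$. The following conditions are equivalent:
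\begin{itemize}
\item[i.] there are equivalences of groupoids $\cH^{n+1}(A)\simeq H^{n+1}(A)\times H^n(A)[1]$ which are pseudonatural in $A$;
\item[ii.] $H^{n+1}(A)=0$ for every $A$.
\end{itemize}
In particular, $\cH^{n+1}(C,B,\xi)$ splits pseudonaturally in $(B,\xi)$ if and only if the group $C$ has cohomological dimension at most $n$.
\end{Theorem}

\begin{proof}
Assume ii. Then the inclusion of the automorphism group of $0$ is an equivalence $\pi_1K^n(A)[1]\to\Pi_1K^n(A)$, natural in $A$. Together with Proposition \ref{prop:model} and Theorem \ref{thm:2group}, this gives i.

Assume i, and take a short exact sequence \eqref{eq:ses}. By Corollary \ref{cor:les}, the comparison from $\cH^{n+1}(A')$ to the homotopy kernel of $p_*$ is injective on connected components. This comparison is determined by the image under $\Pi_1$ of the square \eqref{diag:lex}, so its injectivity is invariant under pseudonatural equivalence. For the split functor, the comparison sends $h\in H^{n+1}(A')$ to the object $i_*h$, equipped with the identity arrow of $p_*i_*h=0$. This depends only on $i_*h$. Hence $i_*\colon H^{n+1}(A')\to H^{n+1}(A)$ is injective for every monomorphism $i$.

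It remains to see that every cohomology class is killed by some monomorphism. For groups, embed the coefficients in an injective $C$-module. For general $\cE$ and $n\geq3$, represent the class by an object $(s,x)$ of $S\,\XExt^{n-1}$, and let $m\colon A\to M$ be the monomorphism of $s$. The sequence $m_*s$ splits, and a retraction of its monomorphism is a morphism $m_*s\to s_M$ in $\Ses_M$. Together with $x\to1$, this is a vertical morphism $m_*(s,x)\to(s_M,1)=I_M$. So $m_*$ kills the class, and ii follows.
\end{proof}

\end{document}
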